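# Exact Rates of MIMO Systems with Linear Precoding and a Finite Number of LMMSE Iterations

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine the largest rate of a linearly precoded multiple-input multiple-output (MIMO) system whose receiver runs $T$ iterations of linear minimum mean-square error (LMMSE) detection and decoding. The area theorem of Yuan, Ping, Xu and Kavcic gives the Gaussian mutual information $C$ for unlimited iterations, under independence assumptions on the messages. We show, without those assumptions, that the answer for every $T$ is the area $R_T$ of the best $T$-step ladder under the detector's transfer curve. This rate is achievable at every precoder size. For large precoders, no code and no decoder with finite-precision messages can exceed it. With Haar precoding, the converse also covers arbitrary detectors, schedules and precision. The gap $C-R_T$ equals $L^2/(2T)+O(T^{-2})$ for an explicit constant $L$.

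## I. INTRODUCTION

### A. Area Theorems

Area theorems relate the rate of an iterative receiver to the transfer curves of its local processors [2]. Yuan *et al.* [1] obtained one for linear precoding with iterative LMMSE detection (LP-LMMSE). Their Theorem 1 states that a code matched to the detector achieves

$$C=\frac1N\sum_{i=1}^N\log(1+\lambda_i),$$

where $\lambda_i$ is the signal-to-noise ratio (SNR) of the $i$th eigenmode. The theorem takes the precoder size to infinity. It also assumes conditionally independent messages and *a posteriori* probability (APP) decoding.

Later work treated multiple access [3], general constellations with unitarily invariant matrices [4], and random multiplexing [5]. Matched sparse regression codes were constructed in [6]. None of these capacity results limits the number of iterations.

### B. The Number of Iterations

As the two transfer curves approach each other, the number of iterations diverges. The matching principle therefore does not say what a receiver with $T$ iterations can achieve. For sparse-graph codes, Khandekar and McEliece [7] conjectured that the number of iterations grows inversely with the gap to capacity. Lower bounds of this order were proved for several ensembles on the erasure channel [8].

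### C. Contributions of This Paper

We solve the finite-iteration problem for LP-LMMSE with unconstrained signaling.

- Theorem 1 achieves an explicit rate $R_T$ with $T$ iterations. It needs no independence assumption, APP decoder or large precoder. Letting $T\to\infty$ recovers the rates of [1, Theorems 1 and 3].
- Theorem 2 proves that $R_T$ is optimal for the discrete Fourier transform (DFT) precoder of [1], over all codes and all decoders with finite-precision messages.
- Theorem 3 gives the gap $C-R_T$ with its sharp constant.
- Theorem 4 gives an exponential strong converse at $R_T$ for Haar precoding. It covers every receiver that accesses the precoder through matrix-vector products.

### D. Comparisons with Existing Results

Ladder-shaped superposition codes appear in [1, Appendix B]. Our achievability proof combines them with the standard ideas of successive cancellation [10] and nearest-neighbor decoding [11]. The main new results are the converses and the gap law.

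The closest earlier converse is due to Bustin and Shamai [9]. They proved that superposition codes maximize the rate of a scalar Gaussian channel under MMSE constraints at lower SNRs. Applying this to an iterative receiver would presuppose the scalar model of its messages, which we do not assume. Optimality of message passing among first-order methods is known for estimation with Lipschitz nonlinearities [12], [13]. Those results do not cover arbitrary codebooks and discontinuous decoders.

We borrow Haar conditioning from [14], [15], likelihood-ratio analysis of matrix-vector queries from [16], and auxiliary output distributions from [17]. Theorem 2 uses the universality theorem of Dudeja, Sen and Lu [18]. The form $L^2/(2T)$ is familiar from stepwise processes in thermodynamics [19].

## II. SYSTEM MODEL AND ITERATIVE DETECTION

### A. Linear System and Precoding

A frame consists of $K$ blocks

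$$y_k=A_kx_k+\eta_k,\qquad x_k\in\mathbb C^J,\quad \eta_k\sim\mathcal{CN}(0,I).\tag{1}$$

The noise vectors are independent, and the receiver knows the $A_k$. A code of rate $R$ has $e^{KJR}$ equiprobable codewords, each of energy at most $KJ$. Logarithms are natural. A rate is achievable if the frame error probability can be made to vanish.

After the channel's singular vectors are removed, the precoder of [1] gives

$$A_k=DF.\tag{2}$$

Here $F$ is the unitary DFT matrix and $D$ is diagonal, padded with zeros if necessary. The diagonal of $D^HD$ contains $J/N$ copies of each of $\lambda_1,\dots,\lambda_N$. In the notation of [1], $\lambda_i=d_i^2/\sigma^2$.

The ordering of this diagonal is required in [1] to be asymptotically uncorrelated. For the converse we use the following quantitative condition: for all integers $k\ge1$ and all $\epsilon>0$,

$$\max_{i\ne l}\big|(F^H(D^HD)^kF)_{il}\big|=O(J^{-1/2+\epsilon}).\tag{3}$$

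Uniformly random orderings satisfy (3) almost surely. Indeed, each off-diagonal entry has mean zero and changes by $O(1/J)$ under a transposition, so Azuma's inequality and the Borel–Cantelli lemma apply.

### B. LMMSE Estimation

Let $\mu$ be the eigenvalue distribution of $A_k^HA_k$, assumed not concentrated at zero. Write $\langle\cdot\rangle$ for the average over $\lambda\sim\mu$. Define

$$\omega(v)=\Big\langle\frac v{1+v\lambda}\Big\rangle,\qquad \phi(v)=\frac1{\omega(v)}-\frac1v,$$

with $\phi(0)=\langle\lambda\rangle$. Given a prior mean $\bar x$ and variance $v$, the estimator outputs

$$b=\bar x+\frac1{\omega(v)\phi(v)}(v^{-1}I+A^HA)^{-1}A^H(y-A\bar x).\tag{4}$$

For (2), this is the extrinsic output [1, (5b)], and $\phi$ is the transfer function [1, (15)].

### C. Messages and Decoders

A converse must specify what the decoder sees. A decoder that knew the interleaver and saw (4) exactly could recover the sufficient statistic $A^Hy$. It could then run all further iterations by itself. We separate the two processors as follows.

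A *finite-precision scheme* has finite sets $\mathcal S\subset\mathbb R$ and $\mathcal V\subset(0,1]$. A codeword consists of $2KJ$ symbols from $\mathcal S$. These pass through a uniformly random interleaver, receive independent uniform signs, and are paired into complex symbols.

In each iteration, the decoder supplies $\bar x\in\mathcal S^{2KJ}$ and $v\in\mathcal V$. The detector interleaves and signs $\bar x$ in the same way, evaluates (4), and undoes these operations. It then quantizes each real symbol independently to $\mathcal S$. The quantizer's transition probabilities are Lipschitz in its input, as holds for a threshold quantizer with uniform dither.

The decoder sees only the quantized outputs. It may apply any function to all outputs received so far, at any computational cost.

## III. AREA THEOREMS FOR $T$ ITERATIONS

### A. Ladder Area

For $v\ge v'\ge0$, let

$$r(v,v')=\log\frac{1+v\phi(v)}{1+v'\phi(v)}=-\log\Big\langle\frac{1+v'\lambda}{1+v\lambda}\Big\rangle.\tag{5}$$

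The two forms agree because $1+v\phi(v)=\langle(1+v\lambda)^{-1}\rangle^{-1}$. A *ladder* with $T$ steps is a sequence $1=v_0\ge v_1\ge\dots\ge v_T=0$. Put $R_0=0$ and

$$R_T=\max_{\text{ladders}}\ \sum_{t=1}^Tr(v_{t-1},v_t).\tag{6}$$

Measure area by $(1+v\rho)^{-2}\,dv\,d\rho$. Then the area under $\rho=\phi(v)$, $0\le v\le1$, is $C=\langle\log(1+\lambda)\rangle$. The largest area of an inscribed $T$-step ladder is $R_T$.

*Lemma 1:* $R_T$ is nondecreasing and tends to $C$. If $\mu$ has bounded support, then $R_T$ is concave in $T$.

The proof is given in Appendix A.

### B. Achievability and Converse

*Theorem 1:* Let $KJ\to\infty$ in any manner. Suppose that the pooled eigenvalue distribution of the $A_k^HA_k$ converges weakly, in probability, to $\mu$. Then every rate below $R_T$ is achievable with a $T$-layer superposition code and $T$ iterations of (4).

For (2), this holds at every fixed $J$, including $J=N$, with a finite-precision scheme whose alphabets and quantizer do not depend on $J$.

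The proof is given in Appendix B. The theorem includes the ergodic fading model of [1, Section V].

*Theorem 2:* Consider (2) with orderings satisfying (3). Fix $T$, $\delta>0$, and the alphabets and quantizer of a finite-precision scheme. For every sufficiently large $J$, the following holds. For any codes of rate at least $R_T+\delta$ and any decoders using $T$ iterations, the probability of correct decoding tends to zero as $K\to\infty$.

The proof, in Appendix E, uses Theorem 4 below. Together, Theorems 1 and 2 identify $R_T$ as the exact rate of LP-LMMSE with $T$ iterations.

### C. Gap to Capacity

Let $\mathrm{sd}$ denote standard deviation under $\mu$, and define

$$L=\int_0^1\mathrm{sd}\Big(\frac\lambda{1+v\lambda}\Big)dv.$$

*Theorem 3:* If $\mu$ is supported on $[0,\Lambda]$, then for all $T\ge1$,

$$\frac{L^2}{2\,(T+(1+\Lambda)^5)}\le C-R_T\le\frac{L^2}{2T}\Big(1+\frac\Lambda T\Big).\tag{7}$$

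Moreover, $C-R_T\le h^2/(8T)$, where $h=\log\frac{1+\lambda_{\max}}{1+\lambda_{\min}}$. For $N=2$,

$$R_T=C-T\log\cosh\frac h{2T}.\tag{8}$$

The proof is given in Appendix C. Unless all mode SNRs are equal, a gap of $\varepsilon$ takes $L^2/(2\varepsilon)+O(1)$ iterations.

### D. Precoder Optimization

*Corollary 1:* For a fixed nonzero MIMO channel, the maximum of $R_T$ over power allocations is

$$C_{\rm wf}-L_{\rm wf}^2/(2T)+o(1/T),$$

where both constants are evaluated at the water-filling allocation.

To see this, note that (7) is uniform over the compact set of allocations. The maximizers therefore converge to the unique maximizer of $C$. The claim follows because $L$ is continuous in the allocation.

## IV. EXTENSIONS TO ARBITRARY RECEIVERS

Now let $A_k=DU_k$, where the $U_k$ are independent Haar unitary matrices, independent of the code. This also models a right-unitarily invariant channel with given singular values.

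The receiver knows $D$, the code and all $y_k$, and has unlimited computing power. It accesses $U_k$ only by requesting *forward* products $U_kp$ and *backward* products $U_k^Hq$. The answers are exact. Vectors and blocks may be chosen adaptively in any order.

An *iteration* on a block is a maximal run of backward products among that block's requests. Evaluating (4) takes one forward and one backward product, and so counts as one iteration.

*Theorem 4:* For all $\Lambda,\delta>0$ there are $\alpha>0$ and $J_0$ with the following property. Let $J\ge J_0$, $K\ge1$, $T\ge1$ and $\|D\|^2\le\Lambda$. Consider a code of rate at least $R_T+\delta$ with $\|x_k\|^2\le J$ in every block. Suppose that the receiver uses at most $\alpha J$ products per block and at most $KT$ iterations in total. Then

$$\Pr(\text{correct decoding})\le e^{-\alpha KJ}.$$

The proof is given in Appendix D. Appendix B shows that every rate below $R_T$ is achievable in this model for large $J$.

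Thus nonlinear detection, memory, coupling across blocks and adaptive scheduling cannot increase the rate. Some limit on the number of products is necessary, since $J$ products reveal $U_k$.

## V. NUMERICAL RESULTS

Take $N=2$ and $(\lambda_1,\lambda_2)=(15,0)$, so that $C=2$ bits per antenna. The optimal ladder satisfies $1+15v_t=16^{1-t/T}$. Formula (8) gives the following values in bits.

| $T$ | 1 | 2 | 4 | 8 | 16 |
|---|---|---|---|---|---|
| $R_T$ | 0.913 | 1.356 | 1.660 | 1.828 | 1.913 |
| $C-R_T$ | 1.087 | 0.644 | 0.340 | 0.172 | 0.087 |
| $L^2/(2T)$ | 1.386 | 0.693 | 0.347 | 0.173 | 0.087 |

The smallest $T$ that brings the gap below $0.01$ bit is 139.

## VI. CONCLUSIONS

The exact rate of LP-LMMSE with $T$ iterations is the ladder area $R_T$. The area theorem of [1] is its limit, approached with gap $L^2/(2T)+O(T^{-2})$.

We count iterations and do not bound the decoder's internal complexity. The converses concern DFT and Haar precoders, since a transmitter that codes each eigenmode separately needs no iteration. For a prescribed constellation such as QPSK, $R_T$ remains an upper bound, but we have not determined the exact rate.

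## APPENDIX A
### PROOF OF LEMMA 1

Steps of length zero are allowed, so $R_T$ is nondecreasing. Jensen's inequality in (5) gives $R_T\le C$. Also,

$$r(v,v')\ge1-e^{-r(v,v')}=(v-v')\Big\langle\frac{\lambda}{1+v\lambda}\Big\rangle.\tag{A1}$$

For equally spaced ladders, the sum of the right-hand sides tends to $\int_0^1\langle\lambda/(1+v\lambda)\rangle dv=C$.

The derivative of $\phi$ with respect to $1/v$ is $\langle(v^{-1}+\lambda)^{-2}\rangle/\omega(v)^2-1\ge0$. Hence $\phi$ is nonincreasing. For $a\ge a'\ge b'\ge b$, the ratio $(1+b'\rho)/(1+b\rho)$ is nondecreasing in $\rho$, so

$$r(a,b')+r(a',b)\ge r(a,b)+r(a',b').\tag{A2}$$

For $T\ge2$, take optimal ladders $(a_t)$ and $(b_t)$ with $T-1$ and $T+1$ steps. Let $i\ge1$ be the first index with $b_{i+1}\ge a_i$. Then $a_{i-1}\ge b_i\ge b_{i+1}\ge a_i$. Both

$$(a_0,\dots,a_{i-1},b_{i+1},\dots,b_{T+1})\quad\text{and}\quad(b_0,\dots,b_i,a_i,\dots,a_{T-1})$$

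are ladders with $T$ steps. By (A2), $2R_T\ge R_{T-1}+R_{T+1}$. Finally, each step contributes at most $R_1$, so $R_2\le2R_1$. ∎

## APPENDIX B
### PROOF OF THEOREM 1

Treat the frame as one system of size $n=KJ$ with block-diagonal $A$. Fix an optimal ladder, omit steps of length zero, and put $p_t=v_{t-1}-v_t$. Layer $t$ uses independent codewords from $\mathcal{CN}(0,p_tI)$, at a rate below $r_t=r(v_{t-1},v_t)$. The signal is the sum $x=s_1+\dots+s_T$ of the selected codewords.

In iteration $t$, the decoder supplies $\bar x=s_1+\dots+s_{t-1}$ and $v=v_{t-1}$. It then selects the layer-$t$ codeword $s$ with the largest correlation

$$\frac{\operatorname{Re}\,s^H(b-\bar x)}{\|s\|\,\|b-\bar x\|}.$$

By considering the first error, it suffices to analyze each iteration with the true earlier layers supplied.

The vector $b-\bar x$ is a positive multiple of

$$u=G\big(A(x-\bar x)+\eta\big),\qquad G=(v^{-1}I+A^HA)^{-1}A^H.$$

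Put $\zeta=\langle v\lambda/(1+v\lambda)\rangle$, the limit of $n^{-1}\operatorname{tr}GA$. Given $A$, the following three quantities are Gaussian quadratic forms. Their variances are $O(1/n)$ because $\|G\|,\|GA\|\le1$. Computing their means gives, in probability,

$$\|s_t\|^2/n\to p_t,\qquad s_t^Hu/n\to p_t\zeta,\qquad\|u\|^2/n\to v\zeta.$$

The squared correlation of the true codeword thus tends to $p_t\zeta/v$, which is $1-e^{-r_t}$ by (A1).

A wrong codeword is isotropic and independent of $u$. Its correlation exceeds $c\in(0,1)$ with probability at most $(1-c^2)^{n-1}$. The union bound shows that the error probability vanishes.

The argument tolerates perturbations of $x$, $\bar x$ and $b$ that have energy at most $\epsilon n$ and do not depend on unsent codewords. Such perturbations change the true correlation by $O(\sqrt\epsilon)$ and leave the bound for wrong codewords intact. We use this in three ways.

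*Frame energy.* Scaling $x$ down to energy $n$, when necessary, is a perturbation of energy $o(n)$ in probability.

*Block energy.* Scaling a block down to energy $J$ is a perturbation of expected energy at most $\mathrm E(\|x_k\|^2-J)^2/J=1$. This is negligible for large $J$.

*Finite precision.* Take $\mathcal V=\{v_0,\dots,v_{T-1}\}$, and let $\mathcal S$ be a fine grid covering a large symmetric interval. Round $x$ and $\bar x$ toward zero, and quantize $b$ with a small dither. The unperturbed entries are Gaussian with variances bounded independently of $J$. The resulting errors therefore have arbitrarily small energy per symbol. Interleaving and signs are real orthogonal maps, so they preserve the codebook distribution and the correlations.

Averaging over codebooks yields deterministic codes. ∎

## APPENDIX C
### PROOF OF THEOREM 3

For a step from $a$ to $b$, put $d=a-b$, $\Gamma=1+\Lambda d$, and

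$$Y(\lambda)=\log\frac{1+a\lambda}{1+b\lambda},\qquad l=\int_b^a\mathrm{sd}\Big(\frac\lambda{1+v\lambda}\Big)dv.$$

The averages $\langle Y\rangle$ sum to $C$ over a ladder. Thus $C-R_T$ is the minimum total of the losses

$$\Delta=\langle Y\rangle+\log\langle e^{-Y}\rangle=\int_0^1(1-\theta)\operatorname{Var}_\theta(Y)\,d\theta.$$

Here $\operatorname{Var}_\theta$ refers to the distribution proportional to $e^{-\theta Y}d\mu$. Since $0\le Y\le\log\Gamma$, its density with respect to $\mu$ lies in $[1/\Gamma,\Gamma]$. Hence $\operatorname{Var}_\theta(Y)$ is within a factor $\Gamma$ of $\operatorname{Var}(Y)$.

Minkowski's inequality gives $\mathrm{sd}(Y)\le l$. For the other direction, write

$$Y(\lambda)-Y(\lambda')=\int_b^a\frac{\lambda-\lambda'}{(1+v\lambda)(1+v\lambda')}\,dv.$$

The integrand has constant sign and varies by a factor of at most $\Gamma^2$. Taking mean squares over independent $\lambda,\lambda'$ gives $\mathrm{sd}(Y)\ge l/\Gamma^2$. Therefore

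$$\frac{l^2}{2\Gamma^5}\le\Delta\le\frac{\Gamma l^2}2.$$

Over a ladder, $\sum l=L$ and $\sum d=1$. Choosing every $l$ equal to $L/T$ proves the upper bound in (7). Convexity gives $\Gamma^5\le1+(1+\Lambda)^5d$. The lower bound then follows from the Cauchy–Schwarz inequality $\sum l^2/\Gamma^5\ge L^2/\sum\Gamma^5$.

Each $Y$ is nondecreasing in $\lambda$, so the ranges $h_t$ of the steps sum to $h$. Hoeffding's lemma gives $\Delta\le h_t^2/8$, and we may choose $h_t=h/T$. For $N=2$, we have $\Delta=\log\cosh(h_t/2)$ exactly. This is convex in $h_t$, so equal ranges are optimal and (8) follows. ∎

## APPENDIX D
### PROOF OF THEOREM 4

Fix a small $\epsilon>0$ and allow at most $\epsilon^4J$ products per block. Take $J$ large in terms of $\epsilon$. Constants in $O(\cdot)$ depend only on $\Lambda$. By conditioning, assume that the encoder and receiver are deterministic. We drop the block index when treating one block.

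*Step 1: The transcript density.* Orthonormalize each request against the known vectors on its side, and omit redundant requests. This does not increase the number of iterations. A block then yields orthonormal families $p_1,\dots,p_m$ and $q_1,\dots,q_m$ with $Up_j=q_j$. Let $P_j$ and $Q_j$ project onto the orthogonal complements of their first $j$ members. Put $\theta_j=p_j^Hx$.

A transcript consists of all $y_k$ and all answers. Let $\nu$ be the measure on transcripts obtained by giving the $y_k$ Lebesgue measure, independently of the Haar matrices. Under $\nu$, each answer is uniform on the unit sphere of the relevant complement. Given the transcript, the $U_k$ are independent and Haar subject to the revealed constraints.

For a given message, the true transcript therefore has $\nu$-density $\prod_k\ell_k$. Here $\ell$ is the average of $f(y|z)=\pi^{-J}e^{-\|y-Dz\|^2}$ over the sphere

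$$\{z:\ q_j^Hz=\theta_j\ (j\le m),\ \ \|Q_mz\|=\|P_mx\|\}.\tag{D1}$$

*Step 2: Labels.* The *label* of a block records:

- the number $m$ and the direction of each product;
- the numbers $\hat\theta_j$ obtained by rounding the real and imaginary parts of $\theta_j$ to integers, toward zero;
- the integer $s=\lceil(\|P_mx\|^2+\epsilon J)^{1/2}\rceil$.

The $2m$ rounded integers have absolute sum at most $\sqrt{2mJ}$. Hence there are $e^{O(\epsilon^2)J}$ labels. From a label, define

$$\xi_j=\frac1J\Big(s^2+\sum_{i>j}|\hat\theta_i|^2\Big),\qquad\tau_j=\frac1{\xi_j}-\frac1{\xi_{j-1}},\qquad \mathcal I=\sum_{j\text{ backward}}\log\frac{\xi_{j-1}}{\xi_j}.$$

Then $\epsilon\le\xi_m\le\dots\le\xi_0\le1+2\epsilon$. In particular, $\sum\tau_j\le1/\epsilon$ and $\mathcal I\le\log(2/\epsilon)$.

Let

$$Z=\{z:\ |q_j^Hz-\hat\theta_j|\le1\ (j\le m),\ \ s\le\|Q_mz\|\le s+1\}.$$

By the triangle inequality, every $z\in Z$ satisfies

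$$|q_j^Hz-\hat\theta_j|\le2,\qquad\|Q_jz\|^2\le J(\xi_j+O(\epsilon^2)).\tag{D2}$$

If the block has this label, the same bounds hold with $(p_j,P_j,x)$ in place of $(q_j,Q_j,z)$.

With $d=J-m$, Stirling's formula gives

$$\operatorname{vol}Z=\frac{\pi^J}{d!}\big((s+1)^{2d}-s^{2d}\big)\ge\frac{\pi^J(J\xi_m)^d}{d!}\ge(\pi e\xi_m)^Je^{-O(\epsilon)J}.$$

Couple uniform points $z$ of (D1) and $z'$ of $Z$ so that $Q_mz$ and $Q_mz'$ have the same direction. Then $\|z-z'\|^2\le2\epsilon J$, and

$$\|y-Dz\|^2\ge(1-\sqrt\epsilon)\|y-Dz'\|^2-2\Lambda\sqrt\epsilon J.$$

Let $f'$ be the channel density with noise variance $(1-\sqrt\epsilon)^{-1}$. We obtain

$$\ell\le e^{O(\sqrt\epsilon)J}(\pi e\xi_m)^{-J}\int_Zf'(y|z)\,dz.\tag{D3}$$

*Step 3: Comparison with Gaussian observations.* The *Gaussian answer* to forward request $j$ is the unit vector in the direction of

$$e^{-\mathrm i\arg\hat\theta_j}\,Q_{j-1}(\sqrt{\tau_j}\,z+n_j),$$

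where $n_j\sim\mathcal{CN}(0,I)$ is fresh noise and $\arg0=0$. For a backward request, use $P_{j-1}$ and $x$ instead. Let $\kappa_j$ be the density of this answer relative to the uniform distribution.

Let $w$ be the mean of the unnormalized vector. Let $\varrho$ be the norm of a standard complex Gaussian vector of dimension $J-j+1$. Then

$$\kappa_j(q_j|z)=\mathrm E\exp\big(2\varrho\operatorname{Re}q_j^Hw-\|w\|^2\big).$$

Put $c^2=\xi_{j-1}/\xi_j$. The relative entropy of the law of $c\varrho$ with respect to that of $\varrho$ is at most $J(c^2-1-\log c^2)$. Changing measure and applying Jensen's inequality gives

$$\log\kappa_j\ge2c\,\mathrm E[\varrho]\operatorname{Re}q_j^Hw-\|w\|^2-J(c^2-1-\log c^2).$$

We have

$$\tau_j\xi_{j-1}=c^2-1,\qquad c\sqrt{\tau_j}\,|\hat\theta_j|=\sqrt J(c^2-1),\qquad\sqrt{J-m}\le\mathrm E\varrho\le\sqrt J.$$

Under (D2), the leading terms in $c^2-1$ cancel, leaving

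$$\log\kappa_j\ge J\log\frac{\xi_{j-1}}{\xi_j}-4c\sqrt{J\tau_j}-O(\epsilon^2)J\tau_j.\tag{D4}$$

The same bound holds for backward answers. Since $c\le\sqrt{2/\epsilon}$ and $\sum\sqrt{\tau_j}\le\sqrt{m/\epsilon}$, the error terms sum to $O(\epsilon)J$.

Let $f_0$ be the density of $\mathcal{CN}(0,\xi_0I)$. By (D2), $f_0\ge(\pi e\xi_0)^{-J}e^{-O(\epsilon)J}$ on $Z$. Define

$$g=\int_Zf_0(z)f'(y|z)\prod_{j\text{ forward}}\kappa_j(q_j|z)\,dz,\qquad g'=\prod_{j\text{ backward}}\kappa_j(p_j|x).$$

Combining (D3) and (D4) shows that, whenever the block has the given label,

$$\ell\le e^{J\mathcal I+O(\sqrt\epsilon)J}g\qquad\text{and}\qquad\ell\le e^{O(\sqrt\epsilon)J}g\,g'.\tag{D5}$$

For a fixed label and transcript, $g$ does not depend on the message.

Fix a message and labels for all blocks, and consider the following auxiliary experiment. Draw independent $z_k$ from their densities $f_0$, and draw $y_k$ from $f'(\cdot|z_k)$. Run the receiver with Gaussian answers, stopping if it departs from the labeled directions. Integrating over transcripts with these directions gives

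$$\int\prod_kg_kg_k'\,d\nu=\Pr(\text{directions followed, all }z_k\in Z_k),\qquad\int\prod_kg_k\,d\nu\le1.\tag{D6}$$

For the second relation, replace the backward answers by uniform ones.

*Step 4: Bad labels are unlikely.* Put $\gamma=\epsilon^{1/8}$, and define

$$\frac1{u_j}=\frac1{\xi_0}+\sum_{i\le j,\ i\text{ forward}}\tau_i.$$

Then $\epsilon\le u_j\le1+2\epsilon$ and $\omega(u_j)\ge u_j/(1+2\Lambda)$. Call a label *bad* if $\xi_j<e^{-\gamma}\omega(u_j)$ at some backward request $j$.

Consider such a request in the auxiliary experiment. Condition on all $y_k$, all earlier backward answers, and all vectors $\sqrt{\tau_i}z_k+n_i$ generated so far. This determines $Q_j$. The $z_k$ are conditionally independent Gaussian vectors, and the current one has covariance

$$\Sigma=\big(u_j^{-1}I+(1-\sqrt\epsilon)D^HD\big)^{-1}.$$

Write $B=Q_j\Sigma Q_j$. Then $\|B\|\le u_j$ and $\operatorname{tr}B\ge J\omega(u_j)-mu_j$. By (D2), for small $\epsilon$, the event $z\in Z$ implies

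$$\|Q_jz\|^2\le\operatorname{tr}B-J\gamma\,\omega(u_j)/2.\tag{D7}$$

Whatever the conditional mean of $z$, for $t\ge0$ we have

$$\mathrm Ee^{-t\|Q_jz\|^2}\le\det(I+tB)^{-1}\le\exp\big(-t\operatorname{tr}B+t^2Ju_j^2/2\big).$$

By Chernoff's bound, (D7) has conditional probability at most $e^{-c_0\gamma^2J}$, where $c_0=1/(8(1+2\Lambda)^2)$.

Test each bad block at its first offending request, in the order these requests occur. After each test, add that block's $z_k$ to the conditioning. This leaves the conditional laws of the other $z_k$ unchanged, so the bounds multiply. By (D5) and (D6), any list of labels with at least $\gamma K$ bad members has true probability at most

$$\exp\big(KJ[O(\sqrt\epsilon)-c_0\epsilon^{3/8}]\big).\tag{D8}$$

*Step 5: Other labels give ladders.* Take a label that is not bad and has $T'\ge1$ iterations. Let $v_{t-1}$ be the value of $u_j$ during iteration $t$, and put $v_{T'}=0$. Let $\rho_t$ be the sum of $\tau_j$ over the backward requests in the first $t$ iterations, with $\rho_0=0$.

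During iteration $t$, the quantity $1/\xi_j$ rises from $1/v_{t-1}+\rho_{t-1}$ to $1/v_{t-1}+\rho_t$. Regrouping terms gives

$$\mathcal I=\sum_{t=1}^{T'}\log\frac{1+v_{t-1}\rho_t}{1+v_t\rho_t}=-\sum_{t=1}^{T'}\log\Big(\beta_t+\frac{1-\beta_t}{X_t}\Big),$$

where $\beta_t=v_t/v_{t-1}$ and $X_t=1+v_{t-1}\rho_t$.

Put $v_t'=v_t/(1+2\epsilon)\le1$. Since the label is not bad and $\omega$ is increasing,

$$X_t\le e^\gamma\frac{v_{t-1}}{\omega(v_{t-1})}\le e^{2\gamma}\frac{v'_{t-1}}{\omega(v'_{t-1})}.$$

At $X_t=v'_{t-1}/\omega(v'_{t-1})$, the $t$th term of $\mathcal I$ equals $r(v'_{t-1},v_t')$. For $X_t\ge1$, its derivative in $\log X_t$ lies in $[0,1-\beta_t]$. Also, $\sum(1-\beta_t)\le1+\log(2/\epsilon)$. Raising $v_0'$ to 1 can only increase $r(v_0',v_1')$. Hence

$$\mathcal I\le R_{T'}+O(\gamma\log(1/\epsilon)).\tag{D9}$$

This also holds for $T'=0$, where $\mathcal I=0$.

*Step 6: Summation.* Take a list with fewer than $\gamma K$ bad labels and at most $KT$ iterations in total. By (D9), the bound $\mathcal I\le\log(2/\epsilon)$, and Lemma 1,

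$$\sum_k\mathcal I_k\le K\big[R_T+O(\gamma\log(1/\epsilon))\big].$$

The decision regions of different messages are disjoint. The first bound in (D5) and the second in (D6) therefore give

$$\Pr(\text{this list occurs and decoding is correct})\le\exp\big(KJ[O(\gamma\log(1/\epsilon))-\delta]\big).$$

Sum this bound and (D8) over the $e^{O(\epsilon^2)KJ}$ lists. Both exponents are negative when $\epsilon$ is small in terms of $\Lambda$ and $\delta$. A sufficiently small $\alpha\le\epsilon^4$ and a sufficiently large $J_0$ complete the proof. ∎

## APPENDIX E
### PROOF OF THEOREM 2

We show that a successful DFT scheme would give a Haar scheme that violates Theorem 4. We use the following special case of the universality theorem for general first-order methods in [18].

*Fact 1:* For $i=1,2$, let $\Psi_i$ be sequences of deterministic real positive semidefinite $d\times d$ matrices, with bounded norms and the same limiting eigenvalue distribution. Suppose that, for all $k\ge1$ and $\epsilon>0$, the entries of $\Psi_i^k-d^{-1}\operatorname{tr}(\Psi_i^k)I$ are uniformly $O(d^{-1/2+\epsilon})$.

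Let $S$ be diagonal with independent uniform signs. Let $\Xi$, independent of $S$, have $d$ i.i.d. rows, each consisting of finitely many independent Gaussian and uniform variables. Run a fixed number of steps

$$z^j=S\Psi_iS\,f_j(z^1,\dots,z^{j-1};\Xi),$$

where the $f_j$ are fixed Lipschitz functions applied row by row. For any Lipschitz function of the iterates and $\Xi$, the difference between its row averages for $i=1$ and $i=2$ tends to zero in probability.

*Step 1: Memoryless decoders.* Call the interleaver, signs, channel, estimator and quantizer the *front end*. Its Haar version replaces $F$ by independent $U_k$.

Fix a sequence $\mathbf v\in\mathcal V^T$ of variances. A *memoryless rule* $\kappa$ draws the transmitted symbols i.i.d. It draws each feedback symbol from a conditional distribution given the earlier symbols at the same position, including the transmitted one. Under such a rule, the blocks are i.i.d.

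Let $\pi_F(\kappa)$ and $\pi_U(\kappa)$ be the expected joint types of all transmitted, feedback and output symbols for the two front ends. We claim that

$$\sup_{\kappa,\mathbf v}\|\pi_F(\kappa)-\pi_U(\kappa)\|_\infty\to0\qquad(J\to\infty).\tag{E1}$$

In one block, let $\Psi$ be the real $2J\times2J$ form of $A^HA$, and put $M=S\Psi S$. The hypotheses of Fact 1 hold for $F$ by (3). They hold almost surely for $U$, by concentration of quadratic forms on the sphere and polarization. Jointly in distribution, the outputs (4) have the form

$$\bar x+\psi_1(M)(x-\bar x)+\psi_2(M)g.$$

Here $\psi_1,\psi_2$ are continuous functions depending on $v$, and $g$ is one standard Gaussian vector shared by all iterations.

Generate every discrete symbol by comparing a fresh uniform variable with its cumulative probabilities. After interpolation between the points of $\mathcal S$, these probabilities are Lipschitz in the earlier values at that position, uniformly in $\kappa$.

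Now make three approximations of size $\epsilon$. Replace $\kappa$ by a point of a finite net, each $\psi_i$ by a polynomial, and each comparison by a ramp of width $\epsilon$. Use the same random variables in both systems. Suppose that the mean-square difference per coordinate is $\Delta$ before a step. After a sampling step it is $O(\sqrt\Delta+\epsilon)$, and after a matrix step it is $O(\Delta+\epsilon^2)$. The final difference thus vanishes with $\epsilon$, uniformly in $J$ and $\kappa$.

Fact 1 applies to each of the finitely many approximating systems. Use bounded Lipschitz extensions of the indicators on $\mathcal S^{2T+1}$ as test functions, and then let $\epsilon\to0$. This proves (E1).

*Step 2: Arbitrary decoders.* Fix a new small $\epsilon$. Take $J\ge1/\epsilon$ so large that the left side of (E1) is at most $\epsilon$, and let $n=2KJ\to\infty$. We may assume that the decoder is deterministic.

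A transcript is an array $(x,a^1,b^1,\dots,a^T,b^T)$, where $a^t$ is the feedback and $b^t$ the quantized output. For its joint type $\pi$, define the conditional entropy sum

$$H(\pi)=\sum_{t=1}^TH_\pi(b^t\mid x,a^{\le t},b^{<t}).$$

Let $W_F$ be the probability that the front end returns $b^1,\dots,b^T$ when given the fixed inputs $x,a^1,\dots,a^T,\mathbf v$. This is also the probability, given $x$, of any such transcript that is consistent with the decoder. Because the interleaver is uniform, $W_F$ depends only on $\pi$ and $\mathbf v$. We suppress $\mathbf v$, which takes finitely many values.

Let $H'(\pi)$ be the full entropy of $\pi$ minus $H(\pi)$. We use standard type estimates [20]. The type class has at most $e^{n(H+H')}$ members, and at least this many up to a polynomial factor. On each member, the probabilities assigned by a memoryless rule multiply to at most $e^{-nH'}$. Equality holds for the rule $\kappa_\pi$ formed from the conditional distributions of $\pi$. Therefore

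$$\Pr\nolimits_\kappa(\text{type }\pi)\le e^{nH(\pi)}W_F(\pi)\le n^{O(1)}\Pr\nolimits_{\kappa_\pi}(\text{type }\pi).\tag{E2}$$

Given $x$, at most $e^{nH(\pi)}$ transcripts of type $\pi$ are consistent with the decoder, because earlier outputs determine each $a^t$. So the right side of (E2) also bounds the probability of $\pi$ under the actual decoder.

Call $\pi$ *typical* if $\|\pi-\pi_F(\kappa_\pi)\|_\infty\le\epsilon$. For other types, Hoeffding's inequality over the $K$ blocks bounds the right side of (E2) by $n^{O(1)}e^{-2K\epsilon^2}$. There are polynomially many types. Hence the actual type is typical with probability $1-o(1)$.

*Step 3: Transfer to Haar precoding.* Choose $\delta'>0$, independently of $\epsilon$, so that multiplying all $\lambda_i$ by $1+\delta'$ raises $R_T$ by at most $\delta/2$. Let $\mathcal E$ be the event that every block has energy at most $(1+\delta')J$. Define $W_U$ like $W_F$, but for the Haar front end and jointly with $\mathcal E$.

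Let $\pi$ be a typical type whose $x$-marginal is that of a codeword. Under $\kappa_\pi$, each real symbol has second moment at most $1/2$. For large $J$, a block therefore meets the energy bound with probability at least $1-\epsilon\ge1/2$. Given $\mathcal E$, the blocks remain i.i.d., and their expected type is within $3\epsilon$ of $\pi$.

Consequently, some type $\pi'$ within $4\epsilon$ of $\pi$ occurs jointly with $\mathcal E$ with probability at least $2^{-K}n^{-O(1)}$. The first inequality in (E2) holds for this front end as well, and gives

$$W_U(\pi')\ge2^{-K}n^{-O(1)}e^{-nH(\pi')}.$$

The second inequality gives $W_F(\pi)\le n^{O(1)}e^{-nH(\pi)}$. By continuity of entropy,

$$W_U(\pi')\ge e^{-O(\epsilon\log(1/\epsilon))n}\,W_F(\pi),\tag{E3}$$

with a constant depending only on $|\mathcal S|$ and $T$.

Now attach the given encoder and decoder to the Haar front end. Independently replace each symbol entering or leaving it, with probability $\epsilon$, by a uniform element of $\mathcal S$. Transmit zero in any block that exceeds the energy bound.

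Every transcript of type $\pi$ differs from one of type $\pi'$ in $O(\epsilon)n$ positions. The replacements make exactly the required changes with probability at least $e^{-O(\epsilon\log(1/\epsilon))n}$. Apply (E3) and sum over the typical transcripts that are decoded correctly. This gives

$$\Pr\nolimits_U(\text{correct})\ge e^{-O(\epsilon\log(1/\epsilon))n}\big(\Pr\nolimits_F(\text{correct})-o(1)\big).$$

The Haar receiver uses $T$ iterations and $2T$ products per block. After rescaling the power, Theorem 4 bounds the left side by $e^{-\alpha n/2}$ for large $J$, with $\alpha$ independent of $\epsilon$. For sufficiently small $\epsilon$, this forces $\Pr_F(\text{correct})\to0$. ∎
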